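\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Sg}{\mathbf{\Sigma}}
\newcommand{\Pg}{\mathbf{\Pi}}
\newcommand{\Dl}{\mathbf{\Delta}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Eve}{\mathrm{Eve}}
\newcommand{\Adam}{\mathrm{Adam}}

\begin{document}

\title{The Wadge Hierarchy of Game Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that continuous reducibility is decidable for languages of infinite trees recognised by game automata. The procedure computes a finite name for the Wadge degree of any such language, Borel or not. Its correctness proof shows, in ZFC, that these degrees are well-ordered up to complementation. This extends the decision procedures of Murlak for deterministic automata and of Duparc, Facchini and Murlak for weak game automata.
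\end{abstract}

\section{Introduction}

The Wadge ordering compares two sets by asking whether one is a continuous preimage of the other. Wagner \cite{wagner} determined it for regular languages of infinite words. For regular languages of infinite trees the problem is open (see \cite{fls}). Murlak \cite{murlak} solved it for deterministic automata: their degrees are computable and form a hierarchy of height $\omega^{\omega\cdot3}+3$. Only one of these degrees is not Borel.

Later work went in three directions. Duparc, Facchini and Murlak computed the degrees of linear \cite{linear} and then of all weak game automata \cite{dfm}, whose languages have finite Borel rank. For arbitrary regular languages, membership in the lowest Wadge classes was shown decidable \cite{bcps}. Long chains of regular degrees were also constructed \cite{dfh}, without a procedure locating a given automaton. For game automata with the full parity condition, Facchini, Murlak and Skrzypczak \cite{fms} computed the indices and the Borel rank. To our knowledge, the Wadge problem for these automata has remained unsolved.

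In this paper we decide Wadge reducibility for all game automata. They include the deterministic automata and the weak game automata. They also recognise the languages of winning positions in parity games, which form a strict hierarchy cofinal among all regular tree languages \cite{an}. Borel determinacy does not apply to their Wadge games, so the comparability of their degrees has to be proved as well.

The main tool is a finite comparison game. Instead of bringing automata to normal forms, we name each degree by a Boolean function of finitely many typed variables, and compare two names by a game in which the players assign values to their variables. Typed Boolean terms come from Selivanov's fine hierarchy \cite{selivanov}. Beyond the Borel sets we need variables of two kinds, because increasing and decreasing infinite differences of coanalytic sets behave differently. Such differences occur among regular languages \cite{fs}, and their reading as mind-change processes is due to Kihara \cite{kihara}. Our analysis of branching loops adapts the edelweiss patterns and compactness arguments of \cite{fms}.

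\section{Automata}\label{sect:automata}

A \emph{tree} over a finite alphabet $\Sigma$, $|\Sigma|\geq2$, is a function $t\colon\{0,1\}^*\to\Sigma$. A \emph{game automaton} has finitely many states, each with a rank in $\omega$, and an initial state. For each state and letter it has one transition, of one of the forms
\[\top,\qquad \bot,\qquad (p,d),\qquad (p_0,0)\lor(p_1,1),\qquad (p_0,0)\land(p_1,1),\]
where $p,p_0,p_1$ are states and $d\in\{0,1\}$. Eve and Adam play on $t$ starting from the root. In a node $v$ and a state $q$ they use the transition for $q$ and $t(v)$. Eve resolves $\lor$, Adam resolves $\land$, and $(p,d)$ leads to the node $vd$ and the state $p$. Eve wins at $\top$, loses at $\bot$, and wins an infinite play if the highest rank seen infinitely often is even. The set of trees on which she wins from the state $q$ is $L_q$. For the initial state we call it a \emph{game language}. Exchanging the players complements the language. Deterministic automata are those using only $\land$.

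Each occurrence of a pair $(p,d)$ in a transition from $q$ is an \emph{edge} from $q$ to $p$. A transition with two edges is a \emph{fork} of the player who resolves it.

Emptiness and universality are decidable. So, unless the language is trivial, we may assume that all states are reachable and that no $L_q$ is empty or full; this adds no edges. The two edges of a fork enter different subtrees. Hence any path in the automaton can be spelled out along a branch, with freely chosen subtrees on its sides. In particular, each deviation can be made losing for the player who takes it.

A \emph{restriction} of an automaton is obtained by replacing a non-empty set of edges with constants $\top,\bot$, simplifying, and choosing any initial state. It has fewer edges. Its language reduces continuously to the original one: spell out a path to the new initial state, and put fixed accepted or rejected trees under the replaced edges.

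A \emph{loop} is a non-empty strongly connected set of edges. Its \emph{owner} is the winner of a play that uses exactly these edges infinitely often. The \emph{children} of a loop are its maximal subloops with the opposite owner. They have no states in common, since the union of two loops with a common state and the same owner has that owner too. The \emph{components} of a maximal loop $X$ are $X$ itself, at \emph{depth} $0$, its children, at depth $1$, and so on. (This is the alternating cycle decomposition \cite{ccf}.) Every component has \emph{top edges}, those lying in none of its children, and we give them the depth of the component. A play staying in $X$ is won by the owner of $X$ iff the least depth seen infinitely often is even.

A fork \emph{touches} a component if at least one of its edges lies there, and is \emph{inside} it if both do. A component \emph{splits} if its owner has a fork inside it that touches one of its children.

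\section{Topology}\label{sect:topology}

We refer to \cite{kechris} for background. We identify the spaces of trees, and finite or countable powers of $2^\omega$, with $2^\omega$. The complement of $A$ is $\neg A$. A \emph{class} is a non-empty family of subsets of $2^\omega$ closed under continuous preimages and under definitions by clopen cases. The continuous preimages of $L$ form a class $[L]$, and $L\leq_W M$ means $[L]\subseteq[M]$.

The \emph{dual} $\ov\Gamma$ consists of the complements of sets in $\Gamma$. The \emph{join} $\Gamma\sqcup\Lambda$ is the least class containing both classes. The classes $\Gamma\land\Lambda$ and $\Gamma\lor\Lambda$ consist of the sets $A\cap B$ and $A\cup B$ with $A\in\Gamma$, $B\in\Lambda$. Let $\zero=\{\emptyset\}$ and $\one=\{2^\omega\}$. We write $\Gamma^\cup$ and $\sigma\Gamma$ for the finite and the countable unions of sets from $\Gamma\sqcup\zero$.

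A \emph{$k$-scheme for a player $P$} is a countable game tree whose inner nodes have priorities in $\{0,\dots,k-1\}$ and whose leaves are labelled with sets. Given $x\in2^\omega$, Eve wins at a leaf iff $x$ belongs to its label. An infinite play is won by $P$ iff the least priority seen infinitely often is even. These games are determined. The scheme defines the set of those $x$ for which Eve wins. Let $\G_k^P\Gamma$ be the class of sets so defined with labels that are clopen or in $\Gamma$. By substituting schemes into leaves, we see that it is closed under countable unions and intersections, under $\G_k^P$, and under $\G_j^\Eve$ and $\G_j^\Adam$ for $j<k$. The dual of $\G_k^\Eve\Gamma$ is $\G_k^\Adam\ov\Gamma$. We use two standard transformations of schemes.

\emph{Replacing blocks.} Designate some nodes, including the root, as \emph{checkpoints}. Suppose the priority of each checkpoint is at most that of every node strictly between it and the previous checkpoint. A play through infinitely many checkpoints is then decided by their priorities alone. For fixed $x$, the \emph{block} leading from a checkpoint to the next ones computes a monotone Boolean function of truth values placed at these next checkpoints. We may replace blocks with others that compute the same functions and obey the same condition on priorities. The winner does not change: in each new block he can force a win or a checkpoint that his old strategy could reach.

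\emph{Suslin schemes.} In a Suslin scheme for $P$, this player picks natural numbers one by one and wins all infinite plays. After each number the opponent may move to a leaf. Every $1$-scheme for $P$ computes the same function as a Suslin scheme with repeated and constant leaves. Indeed, let the numbers describe a strategy of $P$, and offer a leaf once it is known to be consistent with that strategy.

We now define classes $\Sg_\xi$ for $\xi<\omega^\omega$, writing $\Pg_\xi=\ov{\Sg_\xi}$ and $\Dl_\xi=\Sg_\xi\cap\Pg_\xi$. Let $\Sg_0$ be the open sets, and
\[\Sg_{\xi+1}=\sigma(\Sg_\xi\land\Pg_\xi),\qquad \Sg_{\zeta+\omega^k}=\G_k^\Adam(\Sg_\zeta\sqcup\Pg_\zeta),\]
where $k\geq1$ and $\zeta$ is a multiple of $\omega^k$, possibly $0$. Thus $\Sg_n=\Sg^0_{n+1}$ and $\Sg_\omega=\Pg^1_1$. The letter $\lambda$ always denotes a non-zero limit ordinal.

\begin{lem}\label{base}
Each $\Sg_\xi$ has a universal set and is closed under countable unions and finite intersections. It has the reduction property: any sequence of its sets can be shrunk to a disjoint sequence of its sets with the same union. Each $\Sg_\lambda$ is closed under countable intersections. If $\xi<\eta$, then $\Sg_\xi\subseteq\Dl_\eta$.
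\end{lem}

\begin{proof}
The closure properties are immediate. The class $\Dl_{\zeta+\omega^k}$ contains $\Sg_\zeta$ and is closed under complements, countable unions and $j$-schemes for $j<k$. This gives the inclusions by induction. Universal sets are built as usual at successor steps. At limit steps take a scheme in which each inner node has infinitely many children of every kind. Let the parameter enable or disable each move by a clopen test, and label the leaves with universal sets having independent parameters.

For non-limit $\xi$, reduction holds because each $\Sg_\xi$ set is a countable union of $\Dl_\xi$ sets. For $\lambda=\zeta+\omega^k$ we use stage comparison \cite{moschovakis}. Take schemes with roots $r_0,r_1,\dots$ of priority $0$, and let all nodes of priority $0$ be checkpoints. For fixed $x$, let $\Phi(Z)$ be the set of checkpoints whose blocks Eve wins when exactly the checkpoints in $Z$ count as true. Her winning checkpoints form the least fixed point of $\Phi$. Let $|u|$ be the stage at which $u$ enters it, or $\infty$. Write $u\prec v$ for $|u|<|v|$, and $u\preceq v$ for $|u|\leq|v|$ with $|u|<\infty$. Then
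\begin{align*}
u\preceq v&\iff u\in\Phi(\{u':u'\prec v\}),\\
u\prec v&\iff |u|<\infty\ \text{ and }\ v\notin\Phi(\{v':u\not\preceq v'\}).
\end{align*}
By induction on $|u|$, these relations are the least solution of this system.

Unfold the system into a scheme for Adam, giving pairs of checkpoints priority $0$. The first line uses the block of $u$. The second uses the original scheme for $|u|<\infty$, and the block of $v$ with the players exchanged, the labels complemented and the positive priorities lowered by one. This is a $k$-scheme, so both relations define $\Sg_\lambda$ sets of points $x$. The $n$th reduced set is given by $r_n\preceq r_m$ for all $m$, and $r_n\prec r_m$ for all $m<n$.
\end{proof}

\section{The Main Result}

We solve the following problem.
\begin{center}
\fbox{\begin{tabular}{rl}
{\sc Input}:& Game automata recognising $L$ and $M$\\
{\sc Question}:& Does $L\leq_W M$ hold?
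\end{tabular}}
\end{center}

\begin{thm}\label{main}
There is a system of finite names for classes such that
\begin{enumerate}[\em(1)]
\item inclusion between the classes denoted by two given names is decidable;
\item from a game automaton recognising $L$ one can compute a name of $[L]$.
\end{enumerate}
Hence Wadge reducibility between game languages is decidable. Moreover,
\begin{enumerate}[\em(1)]\setcounter{enumi}{2}
\item any game languages $L,M$ satisfy $L\leq_W M$ or $\neg M\leq_W L$, and there is no infinite strictly descending sequence of game languages;
\item the Boolean algebras generated by the classes $[L]$ of game languages are well-ordered by inclusion, in type exactly $\omega^{\omega^\omega}$.
\end{enumerate}
\end{thm}

Choosing the first automaton in each degree gives a computable family of representatives with a decidable order, as in \cite{murlak}. By (3) and (4), the height of the hierarchy is a recursive ordinal not smaller than $\omega^{\omega^\omega}$. We do not determine its exact value, and we claim no bound on the running time.

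Names are defined in Sect.~\ref{sect:canonical} and compared in Sect.~\ref{sect:games}. Part (1) follows in Sect.~\ref{sect:order}. In Sect.~\ref{sect:closure} we compute three infinitary operations on names. These suffice for loops with no forks inside (Sect.~\ref{sect:thin}). The other loops are handled in Sect.~\ref{sect:completeness}, which proves (2) and then (3). Part (4) is proved in Sect.~\ref{sect:hard}.

\section{Canonical Classes}\label{sect:canonical}

A \emph{frame} is a class $\Sg_\xi$ or a class $\Pg_\lambda$, and its index is its \emph{level}. Frames are closed under countable unions and finite intersections. We order them as
\[\Sg_0<\Sg_1<\dots<\Sg_\omega<\Pg_\omega<\Sg_{\omega+1}<\cdots,\]
in type $\omega^\omega$. If $\Theta$ is at position $\theta$, let $|\Theta|=\omega^\theta$.

A \emph{type} is an ordinal $0<\mu<\omega^{\omega^\omega}$. Write it as a non-increasing sum of powers of $\omega$, and separate the last term: $\mu=\mu^-+|\Theta(\mu)|$. We call $\Theta(\mu)$ the frame of $\mu$. Note that $(\mu+|\Theta|)^-\leq\mu$, with equality iff $\Theta(\mu)\geq\Theta$. The types $|\Sg_\xi|$ are called \emph{pure}.

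A function or set has a property \emph{$\Theta$-locally on $D$} if $D$ is a countable union of $\Theta$ sets, called \emph{pieces}, on each of which it agrees with a function or set having that property. A function is \emph{$\B$-measurable} if its fibres are in $\B$.

We define Boolean algebras $\B_\mu$ by induction. Let $\B_0$ be the clopen sets and $\B_{<\mu}=\bigcup_{\nu<\mu}\B_\nu$. A \emph{$\mu$-map} is a partial function from $2^\omega$ to a finite non-empty set that is $\Theta(\mu)$-locally $\B_{<\mu}$-measurable on its domain. Outside the domain we give it the value $*$. The algebra $\B_\mu$ is generated by the fibres of $\mu$-maps. The \emph{canonical class} $K_\mu$ consists of the sets $g^{-1}(1)$, where $g$ is a $\mu$-map into $\{0,1\}$. It contains $\B_{<\mu}$ and is closed under finite intersections.

\begin{lem}\label{local}
Let $\rho(\mu)=|\Sg_\lambda|$ if $\mu=|\Pg_\lambda|$, and $\rho(\mu)=\mu^-$ otherwise. Every $\mu$-map is $\Theta(\mu)$-locally $\B_{\rho(\mu)}$-measurable on its domain.
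\end{lem}

\begin{proof}
Let $\Theta=\Theta(\mu)$. The sets that are $\Theta$-locally in $\B_{\rho(\mu)}$ on $2^\omega$ form a Boolean algebra $\D$, and a set that is $\Theta$-locally in $\D$ on $2^\omega$ belongs to $\D$. It suffices to show $\B_\nu\subseteq\D$ by induction on $\nu$, for $\rho(\mu)<\nu<\mu$. Here $\Theta(\nu)<\Theta$.

Take a $\nu$-map with pieces $V_n$. If $\Theta(\nu)$ has a smaller level than $\Theta$, then the sets $V_n$ and the complement of their union are in $\Theta$, and we are done. Otherwise $\Theta(\nu)=\Sg_\lambda$ and $\Theta=\Pg_\lambda$. Make the $V_n$ disjoint. The $\Pg_\lambda$ sets $\neg\bigcup_{m>n}V_m$ cover $2^\omega$. On the $n$th of them each fibre is a Boolean combination of sets from $\D$ and of $V_0,\dots,V_n\in\B_{\rho(\mu)}$.
\end{proof}

In particular, for $\mu=|\Sg_\xi|$ we have $\B_{<\mu}\subseteq\Dl_\xi$ and $K_\mu=\Sg_\xi$, and $\B_\mu$ is the algebra generated by $\Sg_\xi$. If $\mu$ is not pure, then $\Theta(\mu)\subseteq\B_{<\mu}$, and so $K_\mu\lor\Theta(\mu)=K_\mu$.

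\begin{lem}\label{counter}
Let $g$ be a $\mu$-map with $\Theta(\mu)=\Pg_\lambda$. There is a \emph{counter} $c\colon2^\omega\to\omega\cup\{\infty\}$, finite exactly on the domain of $g$, such that each set $\{c\leq n\}$ is in $\Pg_\lambda$ and $g$ agrees on it with a $\B_{<\mu}$-measurable function. If $\mu=|\Pg_\lambda|$, we may require that $c(x)$ determines $g(x)$.
\end{lem}

\begin{proof}
Let $c(x)$ be the index of the first piece containing $x$. If $\mu=|\Pg_\lambda|$, then by Lemma~\ref{local} we may assume that on each piece $V$ the value depends only on membership in some $V_1,\dots,V_r\in\Pg_\lambda$. Before defining $c$, replace $V$ with the sets $V\cap\bigcap_{i\in S}V_i$ for $S\subseteq\{1,\dots,r\}$, listed by decreasing $|S|$.
\end{proof}

A \emph{simple name} consists of finitely many variables $v$, each with a type $\mu_v$ and a finite non-empty range $Q_v$, and a function $\varphi\colon\prod_v(Q_v\cup\{*\})\to\{0,1\}$. It denotes the \emph{simple class} of all sets
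\[\{x:\varphi((g_v(x))_v)=1\},\qquad g_v\text{ a $\mu_v$-map into }Q_v.\]
A \emph{name} is a finite non-empty set of simple names and denotes the join of their classes. Named classes are effectively closed under duals, $\sqcup$, $\land$ and $\lor$.

\begin{lem}\label{universal}
Every simple class $\Gamma$ has a universal set. Hence $\ov\Gamma\not\subseteq\Gamma$.
\end{lem}

\begin{proof}
It suffices to build a universal $\mu$-map into each $Q$, by induction on $\mu$. A $\B_{<\mu}$-measurable function into $Q$ is continuous or is a function of finitely many maps of smaller types. So all of them are sections of countably many such functions $h_0,h_1,\dots$, which we list with infinite repetitions. Take universal $\Theta(\mu)$ sets $V_0,V_1,\dots$, and let all $h_n$ and $V_n$ have independent parameters. If $\Theta(\mu)=\Sg_\xi$, first make the $V_n$ disjoint by reduction. In either case, use $h_n$ at those points for which $V_n$ is the first set containing them. This is a $\mu$-map, and every $\mu$-map is one of its sections. The last claim follows by diagonalisation.
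\end{proof}

\section{Games and Names}\label{sect:games}

Fix two simple names with disjoint sets of variables. Spoiler owns the variables of the first name and Duplicator those of the second. They will give values to their variables, and Duplicator wins iff the two Boolean functions return the same result.

The level of a variable is the level of its frame. The variable is \emph{positive} if the frame is some $\Sg_\xi$, and \emph{negative} otherwise. It is \emph{immediate} if its type $\mu$ satisfies $\mu^-=0$. The idea is that a variable may depend on all variables of smaller types, while variables of equal type compete for the last place in a list.

The game has a round for each $\xi$, in increasing order. We omit the rounds involving no variables, so finitely many remain. For limit $\xi$, a round has four phases.
\begin{enumerate}[(I)]
\item A list of positive variables of level $\xi$, initially empty, is extended. A \emph{move} appends an unlisted variable of the moving player, who chooses its value if it is immediate.
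\item The variables listed so far, in any round, whose types lie strictly between $|\Sg_\xi|$ and $|\Pg_\xi|$ receive values.
\item The \emph{living} negative variables of level $\xi$ (initially all of them) are listed in a fixed order, the immediate ones with fixed values. A \emph{move} shifts a listed variable of the moving player to the end, and he chooses its value anew if it is immediate. After infinitely many moves, the variables shifted infinitely often \emph{die}, the other effects of phases II and III are erased, and phase I is resumed.
\item The listed variables with types strictly between $|\Pg_\xi|$ and $|\Sg_{\xi+1}|$ receive values.
\end{enumerate}
For non-limit $\xi$ there are only phases I and II, with $|\Sg_{\xi+1}|$ in place of $|\Pg_\xi|$. In phases II and IV the owners choose values from $Q_v$ in the order of increasing types, and within one type in the order of the list. After the last round the unlisted variables get the value $*$.

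It remains to say who moves in phases I and III. The \emph{leader} of a position is the winner of the position obtained by ending the phase there. The other player must move; if he cannot, the phase ends.

This defines the winners of all positions by backward induction on rounds, within a round by induction on the number of living variables, and then backwards on phases. There are finitely many positions. Phase III is a game on a finite graph, in which the winner of an infinite play depends only on the set of edges used infinitely often. Such Muller games are determined and their winners are computable \cite{bl}. So the winner of every position is computable.

\begin{thm}\label{comparison}
Let the two names denote $\Gamma$ and $\Lambda$. If Duplicator wins, then $\Gamma\subseteq\Lambda$. If Spoiler wins, then $\ov\Lambda\subseteq\Gamma$.
\end{thm}

\begin{proof}
Let $W$ be the winner and $O$ the opponent. Fix winning strategies of $W$, positional outside phase III. Fix a $\mu_v$-map $g_v$ for each variable $v$ of $O$. For every $x$ we shall reach a final position won by $W$ in which each such $v$ has the value $g_v(x)$. We then check that the values of $W$'s variables, as functions of $x$, are maps of the right types. This proves both claims.

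We maintain that the position at the start of round $\xi$ is won by $W$ and is a $\B_{<|\Sg_\xi|}$-measurable function of $x$.

\emph{The simulation.} Let $\xi$ be a limit. By Lemma~\ref{counter}, choose counters $c_v$ for $O$'s negative variables of level $\xi$. The tuple of all $g_v$ of types below $|\Pg_\xi|$, with $*$ treated as an ordinary value, is a total $|\Pg_\xi|$-map. So it is determined by a counter $c$ that is finite everywhere. We keep a guess $n\leq c(x)$, initially $0$.

In phases I and III, $W$ follows his strategy whenever $O$ leads. When $W$ leads in phase I, we tentatively end that phase. We play phase II, giving $O$'s variables the values predicted by $n$, or a fixed legal value if the prediction is $*$. Then we start phase III with guesses $n_v=-1$. When $W$ leads in phase III, we perform one of the following steps whose condition holds.
\begin{enumerate}[(a)]
\item An unlisted positive variable $v$ of $O$, of level $\xi$, has $g_v(x)\neq*$. Return to phase I and append $v$. If $v$ is immediate, use the value $g_v(x)$; there is a separate step for each value.
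\item We have $c(x)>n$. Increase $n$ by one, replay phase II and restart phase III.
\item A living negative variable $v$ of $O$, of level $\xi$, has $c_v(x)>n_v$. Increase $n_v$ by one and shift $v$. If $v$ is immediate, use the value predicted by $n_v$.
\end{enumerate}
All the conditions are $\Sg_\xi$ sets. We choose between them by reduction, so that the choices are $\Sg_\xi$ sets too. If no condition holds, we \emph{halt}, and play phase IV with the true values $g_v(x)$.

Steps (a) and (b) occur finitely often. Hence any $\omega$ consecutive steps end with a single play of phase III consistent with $W$'s strategy, and we continue from its limit. Some variable dies at each limit, so we halt after finitely many limits. All positions reached are won by $W$.

If a variable $v$ of $O$ dies, then $c_v(x)=\infty$. At the halt, $n=c(x)$ and $n_v=c_v(x)$ for all living $v$. So $O$'s variables of level $\xi$ are listed iff their maps are defined at $x$, and all values given to $O$'s variables are correct. For non-limit $\xi$ we use only steps (a), whenever $W$ leads in phase I, and then play phase II with the true values.

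For bookkeeping, give a negative variable a \emph{stamp} whenever it is listed or shifted. The stamp is a natural number greater than all current stamps. For a variable $v$ of $O$ it also exceeds $n_v$, and for an immediate variable it codes the value modulo $|Q_v|$. Take the least such number. Let $s_v(x)$ be the supremum of the stamps of $v$; it is infinite iff $v$ dies.

\emph{Measurability.} A \emph{state} of the simulation consists of the position, the guesses, the stamps and the finite play of the current phase. There are countably many states. We claim that the points $x$ for which a given state is reached form a $\Sg_\xi$ set.

Following a given finite sequence of steps from a given state is a $\Sg_\xi$ condition. For limit $\xi$, the set $I$ of points that make infinitely many steps from this state is therefore in $\Sg_\xi$. Consider those sets of infinite sequences of states that divide $I$ into two $\Sg_\xi$ sets. They include the cylinders and form a $\sigma$-algebra, so they include the Borel sets. The state at a limit is a Borel function of the preceding sequence. The claim follows by induction on the number of limits. It has two consequences.
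\begin{enumerate}[(i)]
\item For each list $\ell$ with values, the set $N_\ell$ of points whose final positive list begins with $\ell$ is in $\Sg_\xi$. This list and the set of dead variables only grow, so their final values are $\B_{|\Sg_\xi|}$-measurable.
\item The sets $\{s_v\leq m\}$ are in $\Pg_\xi$. Hence the residue of $s_v$ and its comparison with another $s_u$ are $|\Pg_\xi|$-maps with domain $\{s_v<\infty\}$. So the outcome of phase III is $\B_{|\Pg_\xi|}$-measurable.
\end{enumerate}

Consider the position just before the non-immediate variables of type $\mu$ receive their final values. It is determined by the starting position of the round, the data in (i), the maps $g_v$ of types below $\mu$, and, only if $\mu>|\Pg_\xi|$, the data in (ii). So it is $\B_{<\mu}$-measurable. The same argument proves the invariant for the next round.

Finally, let $w$ be a variable of $W$, of type $\mu$. If it is immediate, it is a $\mu$-map by (i) or (ii). Otherwise its value is determined by the position just considered and by the values of those variables $v$ of $O$ that have type $\mu$ and precede $w$ in the list. If $w$ is positive, its domain is the union of the sets $N_\ell$ with $\ell$ ending in $w$. On $N_\ell$ these $g_v$ are defined, and we intersect $N_\ell$ with their pieces. If $w$ is negative, we use the pieces $\{s_w\leq m\}$; there each preceding $v$ satisfies $c_v\leq s_v\leq m$. On every piece the value of $w$ agrees with a $\B_{<\mu}$-measurable function.
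\end{proof}

\section{Classes in Order}\label{sect:order}

\begin{cor}\label{dichotomy}
For a named class $\Gamma$ and a simple class $\Lambda$, exactly one of $\Gamma\subseteq\Lambda$ and $\ov\Lambda\subseteq\Gamma$ holds, and one can decide which.
\end{cor}

\begin{proof}
Apply Theorem~\ref{comparison} to each simple class in the join $\Gamma$. The two inclusions cannot both hold by Lemma~\ref{universal}.
\end{proof}

Thus $\Lambda\subseteq\Gamma$ iff $\Gamma\not\subseteq\ov\Lambda$, which proves Theorem~\ref{main}(1). Also, named classes always satisfy $\Gamma\subseteq\Gamma'$ or $\ov{\Gamma'}\subseteq\Gamma$. Two simple classes are comparable or dual, so every named class is $\Lambda$ or $\Lambda\sqcup\ov\Lambda$ for a simple $\Lambda$.

Few classes are closed under unions. Call the following classes \emph{basic}, of \emph{magnitude} $\mu$:
\[\begin{array}{ll}
\zero,\ \B_0&\text{for }\mu=0,\\
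\Sg_\xi,\ \Pg_\xi,\ \Sg_\xi\lor\Pg_\xi,\ \B_\mu\qquad&\text{for }\mu=|\Sg_\xi|,\\
\ov{K_\mu},\ \B_\mu&\text{for non-pure }\mu.
\end{array}\]
Each is closed under finite unions and lies between $\B_{<\mu}$ and $\B_\mu$. Any two are comparable, except $\Sg_\xi$ and $\Pg_\xi$.

\begin{lem}\label{unions}
For a named $\Gamma$, the class $\Gamma^\cup$ is basic. One can compute it, as well as names of $\sigma\Gamma$ and $\G_k^P\Gamma$. The same holds for $\Gamma=\ov\F\land\Lambda$ with $\F$ basic and $\Lambda$ named.
\end{lem}

\begin{proof}
If a simple name depends only on whether some variable is defined, replace that variable with a pure one of the same level. (For a negative variable, exchange ``defined'' and ``undefined''.) Delete irrelevant variables. If none remain, $\Gamma^\cup$ is $\zero$ or $\B_0$. Otherwise let $\mu$ be the greatest remaining type. Then $\Gamma\subseteq\B_\mu$. Fixing all but one variable shows that $\Gamma$ contains $K_\mu$ or $\ov{K_\mu}$. Now apply Corollary~\ref{dichotomy}.

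Let $\mu=|\Sg_\xi|$. If $\Gamma\subseteq\Sg_\xi\lor\Pg_\xi$, then $\Gamma^\cup$ is $\Sg_\xi$, $\Pg_\xi$ or $\Sg_\xi\lor\Pg_\xi$. Otherwise $\Sg_\xi\land\Pg_\xi\subseteq\Gamma$, and $\Gamma^\cup=\B_\mu$. For non-pure $\mu$, either $\Gamma=\ov{K_\mu}$ or $K_\mu\subseteq\Gamma$. In the latter case $\Gamma^\cup=\B_\mu$, because $K_\mu$ is closed under finite intersections and contains all fibres of $\mu$-maps, including those over $*$.

Let $\E=\Gamma^\cup$ have magnitude $\mu$. The classes $\zero$, $\Sg_\xi$, $\Pg_\lambda$ and $\Sg_\lambda\lor\Pg_\lambda$ are closed under countable unions. Call the other basic classes \emph{sparse}. If $\E$ is sparse, the least $\xi$ with $\mu<|\Sg_\xi|$ is not a limit, and
\begin{equation}\label{sparse}
\E\subseteq\Dl_\xi,\qquad\sigma\E=\Sg_\xi.
\end{equation}

Next, $\G_k^P\Gamma=\G_k^P\E$. Let $\zeta$ be the greatest multiple of $\omega^k$ with $\zeta=0$ or $|\Sg_\zeta|\leq\mu$. If $\zeta>0$ and $\E$ is $\Sg_\zeta$ or $\Pg_\zeta$, then $\E$ is closed under $\G_k^P$, unless it is defined by $k$-schemes for the opponent of $P$. In that exceptional case, and in all other cases, $\G_k^P\E$ contains both $\Sg_\zeta$ and $\Pg_\zeta$. As $\E\subseteq\Dl_{\zeta+\omega^k}$, it then equals $\Sg_{\zeta+\omega^k}$ for Adam and $\Pg_{\zeta+\omega^k}$ for Eve.

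For the last claim, all basic classes are named except $\B_\mu$ with $\mu>0$. Replacing $\B_\mu$ with $K_\mu\land\ov{K_\mu}$ does not change $\Gamma^\cup$.
\end{proof}

\section{Closure Properties}\label{sect:closure}

An \emph{extended name} is a simple name that may also have \emph{total} variables, each ranging over all $\B_\nu$-measurable functions into a finite set, for some $\nu\geq0$. Named classes, basic classes and their duals have extended names; a total variable with $\nu=0$ expresses a join.

For non-limit $\xi$, the \emph{switch} $\Sw_\xi(\Gamma,\Psi)$ consists of the sets
\[\Big(A\setminus\bigcup_nU_n\Big)\cup\bigcup_n(A_n\cap U_n),\]
where $A\in\Gamma$, $A_n\in\Psi$, and the $U_n\in\Sg_\xi$ are disjoint.

\begin{prop}\label{switch}
From a name of $\Gamma$ and an extended name of $\Psi$ one can compute a name of $\Sw_\xi(\Gamma,\Psi)$.
\end{prop}

\begin{proof}
The switch distributes over joins in $\Gamma$, so let $\Gamma$ be simple. Suppose a variable of $\Psi$ has type $\mu$ with $\Theta(\mu)<\Sg_\xi$. Its domain is in $\Dl_\xi$. By Lemma~\ref{local}, its value is $\Sg_\xi$-locally $\B_{\mu'}$-measurable, where $\mu'=(\mu+|\Sg_\xi|)^-<\mu$. Replace it with a total $\B_0$ variable for the domain and a total $\B_{\mu'}$ variable for the value. The switch does not change, since the $U_n$ can be refined.

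Now replace each total $\B_\nu$ variable with a new variable of type $\nu+|\Sg_\xi|$, and add one more new variable of type $|\Sg_\xi|$. If all new variables are defined, evaluate the name of $\Psi$. Otherwise evaluate the name of $\Gamma$.

Every set in the switch has this form: glue the maps defining the $A_n$ along the $U_n$. Conversely, on the intersection of their domains the new variables are $\Sg_\xi$-locally measurable in the respective $\B_\nu$, by Lemma~\ref{local}. Reduce a common refinement of their pieces to obtain the $U_n$.
\end{proof}

Fix basic classes $\E$ and $\F$. A \emph{token} is a set from $\E$ marked \emph{true}, or a set from $\F$ marked \emph{false}. A sequence of tokens gives to $x$ the mark of the first token containing it. Its \emph{value with default $A$} consists of the points marked true and the unmarked points of $A$. Let $\Fin(\E,\F;\Lambda)$ be the class of values of finite sequences with default in $\Lambda$. Let $\Inf(\E,\F)$ be the class of values of infinite sequences with default $\emptyset$.

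We can \emph{write $A$ on $D$} if some finite sequence marks exactly the points of $D$, and marks true exactly those of $A\cap D$. If $A$ is covered by countably many sets on which it can be written, then $A\in\Inf(\E,\F)$.

\begin{lem}\label{write}
One can write $A$ on $D$ in each of the following cases:
\begin{enumerate}[\em(a)]
\item $D\in\E$ and $D\setminus A\in\F$;
\item $D\in\D\subseteq\E\cap\F$, where $\D$ is $\Sg_\xi$ or $\Pg_\xi$, and $A\in\B_{|\Sg_\xi|}$;
\item $\F=\ov{K_\mu}$ with $\mu$ non-pure, $D\in\ov{\Theta(\mu)}\subseteq\E$, and $A\in\B_\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), use $D\setminus A$ and then $D$. For (b), let $A$ be a Boolean combination of $V_1,\dots,V_r\in\D$. List the sets $D\cap\bigcap_{i\in S}V_i$ by decreasing $|S|$, with the marks dictated by $A$.

For (c), let $A$ be determined by $\mu$-maps $g_1,\dots,g_r$. Let $V_j\in\Theta(\mu)$ be the set where at least $j$ of them are defined. The set $H_j=\neg D\cup V_{j+1}\cup(V_j\cap A)$ is in $K_\mu$. Indeed, on a common piece of $j$ of the maps it is determined by these maps, $D$ and $V_{j+1}$. For $j=0,\dots,r$, use the false token $\neg H_j$ followed by the true token $D\setminus V_{j+1}$. All tokens lie in $D$, and a point of $D$ with exactly $j$ maps defined is marked correctly at step $j$.
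\end{proof}

\begin{prop}\label{fin}
For a named $\Lambda$ one can compute an extended name of $\Fin(\E,\F;\Lambda)$.
\end{prop}

\begin{proof}
The dual class is $\Fin(\F,\E;\ov\Lambda)$, so we may assume $\E\subseteq\F$ or $\{\E,\F\}=\{\Sg_\xi,\Pg_\xi\}$. Let $\mu$ be the magnitude of $\F$, and let $\Lambda'=\ov\F\land(\E\lor\Lambda)$, a subclass of $\Fin(\E,\F;\Lambda)$. If $\F\land\ov\E\subseteq\F$, the two are equal, because
\[((A\cup E)\setminus F)\cup E'=(A\cup E\cup E')\setminus(F\setminus E').\]
By the list of basic classes, only two cases remain:
\begin{enumerate}[(1)]
\item $\E\subseteq\F$ are both among $\Sg_\xi$, $\Pg_\xi$, $\Sg_\xi\lor\Pg_\xi$; put $\D=\E$;
\item $\F=\ov{K_\mu}$ with $\mu$ non-pure, and $\ov{\Theta(\mu)}\subseteq\E\subseteq\F$; put $\D=\ov{\Theta(\mu)}$.
\end{enumerate}
We claim that the values are exactly the sets $(B\cap D)\cup(A\setminus D)$ with $D\in\D$, $B\in\B_\mu$ and $A\in\Lambda'$. This class has an extended name. Each such set is a value, since we can first write $B$ on $D$ by Lemma~\ref{write}.

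Conversely, the set of points marked true by a finite sequence is in $\B_\mu$. In case (1) take for $D$ the union of the true tokens. In case (2) each token is $\{g\neq1\}$ for a $\mu$-map $g$. Let $D$ be the set where one of these maps is undefined; all its points are marked. The union $F$ of $D$ and the points marked false is in $\ov{K_\mu}$. Outside $D$ the value is $(E\cup A_0)\setminus F$, where $E$ is the union of the true tokens and $A_0$ is the default.
\end{proof}

\begin{prop}\label{inf}
One can compute a name of $\Inf(\E,\F)$.
\end{prop}

\begin{proof}
Write $\Gamma=\Inf(\E,\F)$ and $\Hc=\ov\F$, and let $\mu$ be the magnitude of $\F$. The sets in $\Gamma$ are the unions $\bigcup_n(E_n\cap H_n)$ with $E_n\in\E$ and $H_0\supseteq H_1\supseteq\cdots$ in $\Hc$. If $\E=\zero$, then $\Gamma=\zero$. Otherwise use the first applicable case below.

\emph{1. $\E$ is sparse.} With $\xi$ as in \eqref{sparse}, we show $\Gamma=\Sw_\xi(\zero,\Hc)$. For $\subseteq$ use the pieces $E_n\setminus\bigcup_{m<n}E_m$. If $\mu<|\Sg_\xi|$, the switch is contained in $\Sg_\xi=\sigma\E\subseteq\Gamma$. Otherwise, cover each piece by sets from $\E$ contained in it, and apply Lemma~\ref{write}(a). This works because $\F\land\Dl_\xi\subseteq\F$, unless $\F=\ov{K_\mu}$ with $\Theta(\mu)<\Sg_\xi$. In that case first refine the pieces by Lemma~\ref{local}, so that on each of them the set agrees with one in $\B_{\mu'}$, where $|\Sg_\xi|\leq\mu'<\mu$.

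In the other cases $\E$ is $\Sg_\xi$, or $\xi$ is a limit and $\E$ is $\Pg_\xi$ or $\Sg_\xi\lor\Pg_\xi$.

\emph{2. $\F\notin\{\zero,\B_\mu\}$ and $\Theta(\mu)$ has level $\eta>\xi$.} The class $\Hc$ is closed under gluing along countable partitions into $\Dl_\eta$ sets. Hence $\Gamma=\Hc$.

\emph{3. $\E$ is a frame $\Theta$.} If $\Theta\not\subseteq\F$, then $\Hc\subseteq\Theta$, and $\Gamma=\Theta$.

If $\F=\ov{K_\mu}$ with $\mu$ non-pure and $\Theta(\mu)=\Theta$, then $\Gamma=K_\mu$. Indeed, $\supseteq$ follows from Lemma~\ref{write}(a). For $\subseteq$, write $H_m=g_m^{-1}(1)$ and take as pieces the intersections of $E_n$ with pieces of $g_0,\dots,g_n$.

Otherwise $\Gamma=K_\nu$ for $\nu=\mu+|\Theta|$. On $E_n$ the value agrees with $\bigcup_{m\leq n}(E_m\cap H_m)\in\B_\mu$, which gives $\subseteq$. For $\supseteq$, by Lemma~\ref{local} it suffices to write $\B_\rho$ sets on $\Theta$ sets, where $\rho=\rho(\nu)$ satisfies $|\Sg_\xi|\leq\rho\leq\mu$. If $\B_\rho\subseteq\F$, use Lemma~\ref{write}(a). If $\rho=|\Sg_\xi|$, use (b). Otherwise $\nu^-=\mu>|\Sg_\xi|$ and $\F\neq\B_\mu$, so $\Theta(\mu)\geq\Theta$. As the earlier cases do not apply, $\F=\ov{K_\mu}$ with $\Theta(\mu)=\ov\Theta$, and we use (c).

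\emph{4. $\E=\Sg_\xi\lor\Pg_\xi$.} Then $\Gamma=\Inf(\Sg_\xi,\F)\lor\Inf(\Pg_\xi,\F)$. Only $\supseteq$ needs proof. By case 3, we can call the two frames $\Theta_1,\Theta_2$ so that either $\Inf(\Theta_1,\F)=\Theta_1$, or $\Inf(\Theta_i,\F)=K_{\nu_i}$ with $\nu_1>\nu_2$. Take $A_i\in\Inf(\Theta_i,\F)$, and let $D_i\in\Theta_i$ be the union of the pieces on which case 3 writes $A_i$. On $D_1$ the characteristic function of $A_1\cup A_2$ is constantly $1$ or is a $\nu_1$-map, so it can be written piecewise. Outside $D_1$ the union equals $A_2$. Its pieces with $D_1$ removed are still in $\Theta_2$, so it can be written on them.
\end{proof}

\section{Without Branching}\label{sect:thin}

Fix an automaton recognising $L$ whose initial state lies on a maximal loop $X$, and let $\Gamma=[L]$. All states of $X$ have this class. Assume we have names of $[L_p]$ for all $p$ outside $X$. Then we also have names for the \emph{terminal} transitions, those from states of $X$ with no edge in $X$.

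For a component $Y$, consider Eve's forks that touch $Y$ and have an edge to a state $p$ outside $X$. Let $\E_Y$ be the closure under finite unions of the join of $\zero$ and these $[L_p]$. Define $\F_Y$ likewise, from Adam's forks and the classes $\ov{[L_p]}$. Both classes are basic.

\begin{prop}\label{thin}
If there is no fork inside $X$, one can compute a name of $\Gamma$.
\end{prop}

\begin{proof}
Each tree determines one maximal path in $X$, its \emph{spine}. A set in $\Gamma$ is therefore given by a \emph{run}, consisting of
\begin{enumerate}[$\bullet$]
\item a spine depending continuously on $x$;
\item at each fork on it, a token from $[L_p]$ or $\ov{[L_p]}$, containing the points for which its player wins by leaving;
\item at the end of a finite spine, a set from the class of the terminal transition.
\end{enumerate}
The first token containing $x$ decides. If there is none, the terminal set or the parity condition does. Conversely, every run defines a set in $\Gamma$. By walking around $Y$, a run can \emph{emit} any token from $\E_Y$ or $\F_Y$, as a finite union, keeping all other tokens empty.

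We need tokens that can be withdrawn after a $\Sg_i$ event, for $i=0,1$. For a basic $\E$ let
\[\E^i=\begin{cases}
\zero&\text{if }\E\subseteq\Sg_i,\\
\Pg_i&\text{if }\E=\Sg_i\lor\Pg_i,\\
\B_{\mu^-}&\text{if }i=1,\ \E=\ov{K_\mu},\ \mu>|\Sg_1|,\ \Theta(\mu)=\Sg_0,\\
\E&\text{otherwise.}
\end{cases}\]
From the list of basic classes, $\E^i\subseteq\E$ and $\E^i\land\Pg_i=\E^i$. The class $\E^0$ is monotone in $\E$, and it is $\zero$ or contains all closed sets. Each $E\in\E$ has a \emph{small part} $S\subseteq E$ in $\Sg_i$, outside which it agrees with a set from $\E^i$. In the third line this last statement holds in a weaker form: $S$ is the closed set where the $\mu$-map is undefined, and $E$ is $\Sg_0$-locally in $\E^1$ on $\neg S$.

Let $I_Y=\Inf(\E_Y^1,\F_Y^1)$ if Adam owns $Y$, and $I_Y=\ov{\Inf(\F_Y^1,\E_Y^1)}$ if Eve does. Define recursively
\[\Gamma_Y=\Sw_1\big(I_Y,\ \Fin(\E_Y^0,\F_Y^0;\Lambda_Y)\big).\]
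Here $\Lambda_Y$ is the join of the $\Gamma_Z$ for the children $Z$ of $Y$, of $\one$ if $\E_Y^0\neq\zero$, and of $\zero$ if $\F_Y^0\neq\zero$. We claim that
\begin{equation}\label{thinformula}
\Gamma=\Sw_0\big(\Gamma_X,\ \Fin(\E_X,\F_X;\Lambda_*)\big),
\end{equation}
where $\Lambda_*$ is the join of the classes of terminal transitions, of $\one$ if $\E_X\neq\zero$, and of $\zero$ if $\F_X\neq\zero$. If a join has no terms, the switch is read as its first argument. By Sect.~\ref{sect:closure}, the claim gives a name of $\Gamma$.

\emph{The upper bound.} Take a run. Split each token into an open small part and a remainder in $\E_Y^0$ or $\F_Y^0$, where $Y$ is the least component containing its edge. Where the spine ends, and on the small parts, the value is $\Sg_0$-locally in $\Fin(\E_X,\F_X;\Lambda_*)$. Elsewhere the spine is infinite and only the remainders matter. So replace the tokens with their remainders.

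For a finite path $\pi$, let $C_{\pi,Y}$ be the closed set of points whose spine extends $\pi$ and then stays in $Y$ forever. It suffices to show, by induction on $Y$, that the value of the run after $\pi$ agrees on $C_{\pi,Y}$ with a set in $\Gamma_Y$.

Gluing along clopen sets, we get one sequence $T_0,T_1,\dots$ of tokens emitted in $Y$ after $\pi$. Let $U\in\Sg_1$ be the union of their small parts for $i=1$ and of the sets $C_{\pi',Z}$, where $Z$ is a child of $Y$ and $\pi'$ extends $\pi$ within $Y$. On each of these countably many sets, intersected with $C_{\pi,Y}$, the value agrees with a set in $\Fin(\E_Y^0,\F_Y^0;\Lambda_Y)$. On $C_{\pi,Y}\setminus U$ the owner of $Y$ wins the spine, and the tokens agree with sets from $\E_Y^1$ and $\F_Y^1$. So the value agrees there with a set in $I_Y$.

In the weaker, local case, we delay the tokens. Take clopen sets $O_{n,m}$, increasing in $m$ and covering $\neg U$ for each $n$, on which $T_n$ agrees with a set of the required class. Emit this set at the first time $m$ that is later than the time used for $T_{n-1}$ and satisfies $x\in O_{n,m}$. This is a clopen condition.

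\emph{The lower bound.} We show by induction on $Y$ that for every $A\in\Gamma_Y$ and every closed $C$ there is a run, from any state of $Y$, whose spines stay in $Y$ forever, whose tokens lie in $C$, and whose value agrees with $A$ on $C$.

Every $F_\sigma$ subset of $2^\omega$ is a countable disjoint union of closed sets. So we may assume that the pieces $U_n$ of the switch defining $A$ are closed. Let $U$ be their union. Stage $n$ of the run has three steps.
\begin{enumerate}[(1)]
\item Traverse all edges of $Y$, and emit the $n$th token of the $I_Y$ set, intersected with $C\setminus U$.
\item Emit the finitely many tokens of the set $A_n$ used on $U_n$, intersected with $C\cap U_n$.
\item Treat the default set of $A_n$ by clopen cases. If it comes from the term $\one$ or $\zero$, emit $C\cap U_n$ with the corresponding mark. If it comes from $\Gamma_Z$, walk to $Z$ and follow the run for this set and $C\cap U_n$, until a prefix of $x$ shows that $x\notin U_n$.
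\end{enumerate}
For $x\in C\setminus U$ all stages are completed, and only the tokens from step (1) can contain $x$. For $x\in C\cap U_n$ stage $n$ is reached, and its steps (2) and (3) decide. In both cases the result is correct.

Finally take a set from the right side of \eqref{thinformula}, with clopen pieces $U_n$. Follow the run for its $\Gamma_X$ set and $C=\neg\bigcup_nU_n$. If $x\in U_n$, interrupt it at time $n$ and emit the tokens of $A_n$. Finish with the appropriate terminal transition, or with the token $2^\omega$ followed by any spine.
\end{proof}

\section{Completeness}\label{sect:completeness}

We keep the notation of Sect.~\ref{sect:thin}, but allow forks inside $X$. They give two constructions.

\emph{Choice.} If Eve has a fork inside $X$, then $\Gamma$ is closed under finite unions. Suppose the fork touches a component owned by Adam. Going repeatedly around all of that component and offering the other edge each time lets her choose a natural number, and she loses if she never chooses. Then $\Gamma$ is closed under countable unions. The dual statements hold for Adam.

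\emph{Splits.} In a component $Z$ that splits, the owner can choose a number in this way without leaving $Z$. After each number we can pass through forks of his opponent that touch $Z$, and through a top edge of $Z$. This plays a Suslin scheme for the owner, with the leaves placed under the other edges of those forks.

For upper bounds we use the \emph{$Y$-game}: the acceptance game, stopped when it leaves the component $Y$, with truth values given at the resulting leaves. Its winner is a monotone function of these values. A scheme \emph{computes} the game if it has the same winner for all trees and all values. Its leaves may be these values, indexed by finite paths, or clopen conditions on the tree. The next two lemmas also hold with the players exchanged.

\begin{lem}\label{solitaire}
Suppose Adam has no fork inside $Y$. Eve wins the $Y$-game iff the tree has a \emph{good} path in $Y$: one on which all of Adam's deviations are leaves won by Eve, and which is either infinite and won by Eve, or ends where she can force a winning leaf in one step. The game is computed by a $1$-scheme for Eve.
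\end{lem}

\begin{proof}
Following a good path wins. Conversely, a winning strategy produces one when Adam stays in $Y$ as long as possible. The paths in the automaton that are finite or won by Eve form a Borel set, hence a continuous image of the Baire space. Let Eve spell out a code of a path, and let Adam challenge any letter, deviation or final step that has been determined.
\end{proof}

\begin{lem}\label{safety}
Suppose Eve owns $Y$ and $Y$ does not split. Call a position \emph{safe} if Eve wins from it the $Y$-game with the top edges of $Y$ replaced by $\top$. She wins the $Y$-game iff for every $n$ she can keep the first $n$ steps within safe positions and winning leaves. The game is computed by a $1$-scheme for Adam.
\end{lem}

\begin{proof}
Winning positions are safe. Conversely, by K\"onig's lemma Eve can keep the play safe forever. Let her do so, taking a winning leaf whenever she can. She wins if top edges occur infinitely often. Any other infinite play stays in a child from some safe position on. As $Y$ does not split, all her deviations from then on are leaves, and they are losing. The position is safe, so she wins this play too.

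Eve has no fork inside a child of $Y$. So safety is computed by a $1$-scheme for Adam, by Lemma~\ref{solitaire}. Such schemes are closed under countable unions and intersections.
\end{proof}

\begin{thm}\label{completeness}
From a game automaton recognising $L$ one can compute a name of $[L]$.
\end{thm}

\begin{proof}
We use induction on the number of edges. Trivial languages have class $\zero$ or $\one$. If the initial state lies on no loop, $[L]$ is the join of the classes of its transitions. Otherwise let $X$ and $\Gamma$ be as above. By duality assume that Eve owns $X$.

Let $\Lambda$ be the join of $\B_0$ and the classes of all restrictions of the automaton. We have a name of $\Lambda$ by induction, and $\Lambda\subseteq\Gamma$. Write $\Hc=\ov{\F_X}$. By Proposition~\ref{thin} we may assume there is a fork inside $X$. In each of the five cases below, Lemma~\ref{unions} and Sect.~\ref{sect:closure} turn the formula for $\Gamma$ into a name.

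\medskip\noindent\emph{1. Only Eve has forks inside $X$, and $X$ splits.} Then
\[\Gamma=\G_1^\Eve\Hc\ \lor\ \sigma(\Hc\land\Lambda).\]
For $\subseteq$, apply Lemma~\ref{solitaire}. Infinite good paths give the first term and finite ones the second. For $\supseteq$, the split gives the first term. Also $\Hc\land\Lambda\subseteq\Gamma$, and $\Gamma$ is closed under countable unions.

\medskip\noindent\emph{2. Only Eve has forks inside $X$, and $X$ does not split.} Let $\Psi^\circ=\Sw_0(\zero,\Psi)^\cup$ if $X$ has a child, and $\Psi^\circ=\Psi^\cup$ otherwise. The basic class $\Hc^\circ$ is closed under finite intersections, so its dual is basic too. We show that
\[\ov\Gamma=\Inf\big(\ov{\Hc^\circ},\ (\Hc\land\Lambda)^\circ\big).\]
All forks inside $X$ consist of top edges. So, in a given tree, a path ending with its $n$th top edge is determined by the directions of its top edges. There are at most $2^n$ such paths. Each exists on an open set of trees, clopen if $X$ has no child, and is locally constant there.

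Let $H_n$ say that on one of these paths all of Adam's deviations lose. Let $E_n$ say that, in addition, Eve wins from the end of that path without using a top edge. Then $H_n\in\Hc^\circ$, $E_n\in(\Hc\land\Lambda)^\circ$, $E_n\subseteq H_n$, and the $H_n$ decrease. By Lemma~\ref{solitaire} and K\"onig's lemma, $L=\bigcup_nE_n\cup\bigcap_nH_n$. This is the value, with default $2^\omega$, of the sequence $\neg H_0,E_0,\neg H_1,E_1,\dots$ of alternately false and true tokens.

Conversely, take any such sequence. At stage $n$ let Eve choose one of the finitely many summands of $H_n$. If $X$ has a child, wait in it until the piece containing $x$ is known; she loses if this never happens. Check the resulting $\Hc$ set by Adam's forks, and any clopen condition by inserting a rejected tree where it fails. Then offer her $E_n$, which is in $\Gamma$ by the same construction. Pass a top edge and start stage $n+1$.

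\medskip\noindent\emph{3. Only Adam has forks inside $X$.} Then $\ov\Gamma=\sigma(\ov{\E_X}\land\ov\Lambda)$. Indeed, $\Gamma$ contains $\E_X\lor\Lambda$ and is closed under countable intersections. For the converse use Lemma~\ref{solitaire} for Adam. An infinite path won by him eventually stays in a child of $X$. So he wins iff some finite path, on which all of Eve's deviations lose, leads to a position that he wins with the top edges replaced by $\top$.

\medskip\noindent\emph{4. Both players have forks inside $X$, and $X$ does not split.} Then $\Gamma$ is closed under finite unions and countable intersections. By Lemma~\ref{safety}, $L$ is a countable intersection of finite unions of $\Lambda$ sets. Hence $\ov\Gamma=\sigma\big(\ov{\Lambda^\cup}\big)$.

\medskip\noindent\emph{5. Both players have forks inside $X$, and $X$ splits.} Call a component \emph{rich} if it has these two properties. The parent of a rich component is rich. Call a component $Y$ \emph{hard} if it has a descendant $Z$ with the opposite owner such that $Z$ splits and is touched by a fork of $Y$'s owner that is inside $Y$. Let $k=j+2$, where $j$ is the greatest depth of a hard component, and let $k=1$ if there is none. The parent of a rich component is hard, so rich components have depth at most $k-1$. We show that
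\[\Gamma=\G_k^\Eve\Lambda.\]

For $k=1$, the inclusion $\supseteq$ follows from the split in $X$. For $k>1$, take a hard $Y$ of depth $k-2$ and its descendant $Z$. Given a $k$-scheme for Eve, let its root and its nodes of priority at most $k-2$ be checkpoints. The blocks are $1$-schemes for the owner of $Z$. Replace them with Suslin schemes and play these in $Z$, offering their leaves at the fork inside $Y$. For a labelled leaf, use $\Lambda\subseteq\Gamma$. For a checkpoint of priority $i$, return to $Z$ along a path whose least depth is $i$; such a path exists in the component of depth $i$ containing $Y$. All other edges used lie in $Y$. So the resulting tree, which depends continuously on $x$, has the same winner as the scheme.

For $\subseteq$, view the acceptance game as a scheme, with depths as priorities and clopen tests for letters. The edges leaving $X$ lead to leaves labelled from $\Lambda$. Let the checkpoints be the root and the positions entered by top edges of rich components. Each block is a single transition or a $Z$-game, where $Z$ is a non-rich child of a rich $Y$. Let $Y$ have depth $i$ and owner $P$, and let $P'$ be the opponent, who owns $Z$. The checkpoints ending the block have priority at most $i$. We replace the block as follows.

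If $Z$ does not split, Lemma~\ref{safety} gives a $1$-scheme for $P$, to which we give priority $i$. Otherwise $P$ has no fork inside $Z$, and Lemma~\ref{solitaire} gives a $1$-scheme for $P'$. If $i<k-1$, we give it priority $i+1$.

There remains the case where $Z$ splits and $i=k-1$, so that $Y$ is not hard. Now $P'$ needs a good path. Let him choose, with priority $i$, a finite good path, or else the initial part of an infinite one together with a component $Z'\subseteq Z$ that he owns. Let $P$ challenge the finite part. In the second case $P$ may also challenge the claim that
\begin{itemize}
\item[$(\dagger)$] the path can be continued in $Z'$ through infinitely many top edges of $Z'$, with all of $P$'s deviations losing.
\end{itemize}
If $Z'$ does not split, finitely many continuations end with their $n$th top edge. By K\"onig's lemma, $(\dagger)$ is then computed by a scheme with no infinite plays, and we give it priority $i$.

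If $Z'$ splits, all of $P$'s deviations leave $Y$, as $Y$ is not hard. For $i\geq1$ they lead out of $X$ or to checkpoints of priority at most $i-1$. So we may compute $(\dagger)$ by a $1$-scheme for $P'$ with priority $i-1$. For $i=0$, $P'$ is Adam and the deviations leave $X$. Replace $(\dagger)$ with the statement that Adam wins the restriction in which the edges of $X\setminus Z'$ become $\top$. This statement follows from $(\dagger)$, implies that he wins the $Z$-game from that position, and is tested by a leaf labelled from $\Lambda$.

The new blocks compute the same functions and obey the condition on priorities. We have obtained a $k$-scheme for Eve defining $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Comparability follows from Theorem~\ref{completeness} and Sect.~\ref{sect:order}. For well-foundedness we use the argument of Martin and Monk (see \cite{kechris}). Suppose there is a strictly descending sequence of game languages. Taking every second term and using Corollary~\ref{dichotomy}, we get simple classes with $\Lambda_{n+1}\subseteq\Lambda_n\cap\ov{\Lambda_n}$ and $\Lambda_0\subseteq[L]$ for a game language $L$.

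Let $U_n$ be universal for $\Lambda_n$, with pairs coded by interleaving, parameter first. Both $U_{n+1}$ and $\neg U_{n+1}$ are sections of $U_n$. So they reduce to $U_n$ by maps $f_n^0$ and $f_n^1$ that at least halve distances. For $z\in2^\omega$ let
\[h(z)=\lim_n f_0^{z_0}\circ\dots\circ f_n^{z_n}(0^\omega).\]
The function $h$ is continuous, and changing any one bit of $z$ changes its membership in $h^{-1}(U_0)$. By the zero--one law, $h^{-1}(U_0)$ is not measurable for the coin-tossing measure. But it is a continuous preimage of $L$, and regular tree languages are measurable for every Borel probability measure \cite{gmms}.
\end{proof}

\section{Hard Automata}\label{sect:hard}

\begin{prop}\label{realised}
For every type $\mu$ there is a game language $L$ with $[L]=K_\mu$.
\end{prop}

\begin{proof}
The classes of game languages include $\zero$ and $\B_0$, and are closed under duals and $\land$. With $\Gamma$ and $\Lambda$ they include $\Inf(\Gamma^\cup,\Lambda^\cup)$: use a rejecting cycle with a fork of Eve to $\Gamma$ and a fork of Adam to $\ov\Lambda$. (We apply this only to classes that equal $\zero$ or contain $\B_0$.) We proceed by induction on $\mu$.

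We have $\Sg_0=\Inf(\B_0,\zero)$ and $\Sg_{\xi+1}=\Inf((\Sg_\xi\land\Pg_\xi)^\cup,\zero)$. For non-pure $\mu$ and $\rho=\rho(\mu)$, the proof of Proposition~\ref{inf} gives $K_\mu=\Inf(\Theta(\mu),\B_\rho)$, and $\B_\rho=(K_\rho\land\ov{K_\rho})^\cup$.

For $\lambda=\zeta+\omega^k$ take states $q_0,\dots,q_k$, with $q_i$ of rank $2k-i$. From each of them provide all forks between these states, and transitions to automata for $\Sg_\zeta$ and $\Pg_\zeta$. The component of depth $i$ has the states $q_i,\dots,q_k$, and is rich iff $i<k$. Case 5 of Theorem~\ref{completeness} applies with this $k$ and gives $\Pg_\lambda\subseteq\Gamma$. The only non-rich component does not split, so the scheme built there has labels in $\Sg_\zeta\sqcup\Pg_\zeta$. Hence $\Gamma=\Pg_\lambda$.
\end{proof}

By Theorem~\ref{completeness} and Lemma~\ref{unions}, the class of a game language generates either the two-element algebra or some $\B_\mu$. By Proposition~\ref{realised} all these algebras occur. They are distinct, because $\B_{<\mu}\subseteq\ov{K_\mu}$ while $K_\mu\not\subseteq\ov{K_\mu}$. This proves part (4) and completes the proof of Theorem~\ref{main}.

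\begin{thebibliography}{99}

\bibitem{an} A.~Arnold, D.~Niwi\'nski. Continuous separation of game languages. \emph{Fund. Inform.} 81 (2007).

\bibitem{bcps} M.~Boja\'nczyk, F.~Cavallari, T.~Place, M.~Skrzypczak. Regular tree languages in low levels of the Wadge hierarchy. \emph{Log. Methods Comput. Sci.} 15(3:27) (2019).

\bibitem{bl} J.~R.~B\"uchi, L.~H.~Landweber. Solving sequential conditions by finite-state strategies. \emph{Trans. Amer. Math. Soc.} 138 (1969).

\bibitem{ccf} A.~Casares, T.~Colcombet, N.~Fijalkow. Optimal transformations of games and automata using Muller conditions. \emph{Proc. ICALP 2021}.

\bibitem{linear} J.~Duparc, A.~Facchini, F.~Murlak. Linear game automata: decidable hierarchy problems for stripped-down alternating tree automata. \emph{Proc. CSL 2009}.

\bibitem{dfm} J.~Duparc, A.~Facchini, F.~Murlak. Definable operations on weakly recognizable sets of trees. \emph{Proc. FSTTCS 2011}, LIPIcs 13, 363--374.

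\bibitem{dfh} J.~Duparc, K.~Fournier, S.~Hummel. On unambiguous regular tree languages of index $(0,2)$. \emph{Proc. CSL 2015}.

\bibitem{fms} A.~Facchini, F.~Murlak, M.~Skrzypczak. Index problems for game automata. \emph{ACM Trans. Comput. Log.} 17(4) (2016); arXiv:1506.02153.

\bibitem{fls} O.~Finkel, D.~Lecomte, P.~Simonnet. An upper bound on the complexity of recognizable tree languages. \emph{RAIRO Theor. Inform. Appl.} 49 (2015), 121--137.

\bibitem{fs} O.~Finkel, P.~Simonnet. On recognizable tree languages beyond the Borel hierarchy. \emph{Fund. Inform.} 95 (2009).

\bibitem{gmms} T.~Gogacz, H.~Michalewski, M.~Mio, M.~Skrzypczak. Measure properties of regular sets of trees. \emph{Inform. and Comput.} 256 (2017).

\bibitem{kechris} A.~S.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{kihara} T.~Kihara. On some topics around the Wadge rank $\omega_2$. arXiv:2201.12472 (2022).

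\bibitem{moschovakis} Y.~N.~Moschovakis. \emph{Elementary Induction on Abstract Structures}. North-Holland, 1974.

\bibitem{murlak} F.~Murlak. The Wadge hierarchy of deterministic tree languages. \emph{Log. Methods Comput. Sci.} 4(4:15) (2008).

\bibitem{selivanov} V.~L.~Selivanov. Fine hierarchies and Boolean terms. \emph{J. Symbolic Logic} 60 (1995).

\bibitem{wagner} K.~Wagner. On $\omega$-regular sets. \emph{Inform. and Control} 43 (1979).

\end{thebibliography}

\end{document}
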